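\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\cont}{\operatorname{Cont}}
\newcommand{\moa}{\operatorname{MOA}}
\newcommand{\Root}{\operatorname{Root}}
\newcommand{\homeo}{\operatorname{Homeo}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\ol}[1]{\overline{#1}}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{question}[theo]{Question}

\title{One-dimensionality of Peano continua with a generic maximal chain and generic chains of colored Wa\.zewski dendrites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

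\begin{abstract}
A continuum has a generic chain if its homeomorphism group has a comeager orbit in the space of maximal chains of subcontinua. Rosado Silva and Vejnar proved that generalized Wa\.zewski dendrites have generic chains. We prove that every Peano continuum with a generic chain has dimension at most one. In particular, the sphere and the projective plane have none, which answers a question of Gutman, Tsankov and Zucker. We also extend the theorem of Rosado Silva and Vejnar to colored Wa\.zewski dendrites: we determine which of them have a generic chain and characterize that chain topologically. These dendrites are generically hereditarily equivalent, and they answer two questions about that notion.
\end{abstract}

\section{Introduction}

In 2000 Uspenskij \cite{Usp} brought maximal chains of closed sets into the study of homeomorphism groups. For a continuum $X$, the maximal chains of subcontinua form a compact metric space $\moa(X)$, on which $\homeo(X)$ acts by $g\cl C=\{g(K) \mid K\in\cl C\}$.

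\begin{defi}
A chain $\cl C\in\moa(X)$ is \textbf{generic} if its orbit is comeager in $\moa(X)$.
\end{defi}

Which Peano continua have a generic chain? The arc and the circle do \cite{BCV}. Rosado Silva and Vejnar \cite[Theorem 4.14]{RV} proved that so does every generalized Wa\.zewski dendrite $W_M$, and they described its generic chains by four topological conditions. On the other hand, Gutman, Tsankov and Zucker \cite{GTZ} ruled out closed manifolds of dimension at least three and the Hilbert cube. Basso, Codenotti and Vaccaro \cite{BCV} ruled out a large class of Peano continua without local cut points, including all compact surfaces except the sphere and the projective plane. These two cases were left open (see \cite[Question 1.3]{GTZ} and the introduction of \cite{BCV}).

Our first result needs no hypothesis on planarity, homogeneity or local cut points. Its bound is attained by $W_M$.

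\begin{theo}\label{main}
If a Peano continuum $X$ has a generic chain, then $\dim X\le 1$.
\end{theo}

\begin{cor}\label{maincor}
Let $X$ be a nondegenerate Peano continuum with a generic chain.
\begin{enumerate}[label=(\roman*)]
\item $X$ is neither the sphere nor the projective plane.
\item $X$ has a local cut point.
\item If $X$ is homogeneous, then it is a circle.
\item If $X$ is unicoherent, for instance simply connected, then it is a dendrite.
\end{enumerate}
\end{cor}

The proof uses two obstructions. One comes from \cite{GTZ,BCV}: a chain is prolonged by a tail that winds many times around a circle. On the sphere the earlier part of the chain can block every such tail. The new obstruction modifies the \emph{beginning} of the chain, by Dehn twists in thin annuli around two of its early elements. We show that one of the two obstructions is present whenever $\dim X\ge2$.

We then turn to dendrites. A continuum is \emph{generically hereditarily equivalent} (GHEC) if comeager many of its subcontinua are homeomorphic to it \cite{RV}. In Section \ref{colored} we associate a dendrite $W_{\cl T}$ with every \emph{palette} $\cl T$, which lists the ways in which arcs of different colors meet at branching points. Palettes with one color give exactly the dendrites $W_M$.

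\begin{theo}\label{main2}
Every $W_{\cl T}$ is GHEC. It has a generic chain if and only if $\cl T$ has one color, or has two colors and exactly one mixed type.
\end{theo}

Theorem \ref{classification} describes the generic chains, and its one-color case is \cite[Theorem 4.14]{RV}. It follows that a Peano GHEC need not be an arc or some $W_M$, which answers \cite[Question 1.2]{RV}. It also follows that a GHEC need not have a generic chain, which answers a question from \cite[Section 3.3]{RV}. We do not obtain a classification in dimension one.

\begin{question}
Which dendrites have a generic chain? Is every nondegenerate Peano continuum with a generic chain a regular curve?
\end{question}

We end with the dynamical meaning of Corollary \ref{maincor}. A Polish group has the \emph{generic point property} if each of its minimal flows has a comeager orbit \cite{AKL}. For a closed surface $X$, the action on $\moa(X)$ is minimal \cite{Gut}. Hence the homeomorphism groups of the sphere and of the projective plane do not have the generic point property. These were the two cases left open in \cite{BCV} among strongly locally homogeneous Peano continua.

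\section{Preliminaries}

Let $(X,d)$ be a continuum. We write $\cont(X)$ for its space of subcontinua, with the Hausdorff metric $h$. A \emph{chain} is a maximal subset of $\cont(X)$ linearly ordered by inclusion. Equivalently, it is the image of a continuous increasing map $[0,1]\to\cont(X)$ that starts at a singleton $\{\Root(\cl C)\}$ and ends at $X$. The space $\moa(X)$ of chains carries the Hausdorff metric $h^2$ induced by $h$. The map $\Root$ is continuous, and for Peano continua it pulls comeager sets back to comeager sets \cite[Lemma 4.13]{RV}.

An \emph{$\varepsilon$-homeomorphism} or \emph{$\varepsilon$-embedding} moves every point by less than $\varepsilon$. A \emph{tree} is a finite connected acyclic graph. We use the same symbol for a path and its image. A point $z$ is a \emph{local cut point} if $O\setminus\{z\}$ is disconnected for some connected open $O\ni z$. We use freely the basic properties of Peano continua \cite[Chapter VIII]{Nad}, such as the arcwise connectedness of connected open sets, and classical dimension theory \cite{HW}.

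By a \emph{cyclic element} of a Peano continuum $X$ we mean a nondegenerate set that is maximal with the property that no point of $X$ separates two of its points.

\begin{theo}[{\cite[Chapters III and IV]{Why}, \cite[\S52]{Kur}}]\label{cyclic}
Let $X$ be a Peano continuum.
\begin{enumerate}[label=(\roman*)]
\item Cyclic elements are Peano continua without cut points, and two of them share at most one point. If $\dim X\ge2$, then some cyclic element has dimension at least two.
\item If $E$ is a cyclic element, then each component of $X\setminus E$ has a single boundary point. Collapsing each component to that point defines a retraction $\rho:X\to E$, and $\rho(K)=K\cap E$ for every continuum $K$ that meets $E$.
\item If $X$ is nondegenerate and has no cut point, then every point lies on a simple closed curve, and any two disjoint nondegenerate closed sets are joined by two disjoint arcs.
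\item All but countably many local cut points of $X$ have order two.
\end{enumerate}
\end{theo}

\begin{theo}[{\cite{MOT}; see also \cite{Kru} and \cite[Section 6]{BCV}}]\label{MOT}
If a Peano continuum has no local cut points and no nonempty planar open subset, then any two paths in it can be uniformly approximated by disjoint paths.
\end{theo}

\begin{lem}\label{localDAP}
Let $O$ be a nonempty open subset of a Peano continuum $E$. Suppose that $O$ contains no local cut point of $E$ and no nonempty planar open set. Then there is a nonempty open $U\subseteq O$ in which any two paths can be uniformly approximated by disjoint paths.
\end{lem}
\begin{proof}
Bing's brick partition theorem \cite{Bing} gives a nonempty, connected, uniformly locally connected open set $U$ with $\ol U\subseteq O$. Then $\ol U$ is a Peano continuum, and $B\cap U$ is connected for each connected relatively open $B\subseteq\ol U$. For any $z$, the set $(B\cap U)\setminus\{z\}$ is therefore connected, and it is dense in $B\setminus\{z\}$. So $\ol U$ has no local cut points, and Theorem \ref{MOT} applies to it.
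\end{proof}

The next lemma is the easy half of Rosendal's criterion (see \cite{BMT}).

\begin{lem}\label{rosendal}
Suppose that $X$ has a generic chain and let $\varepsilon>0$. Every nonempty open subset of $\moa(X)$ contains a nonempty open $\cl U$ with the following property: for all nonempty open $\cl W,\cl W'\subseteq\cl U$ there are $\cl D\in\cl W$ and an $\varepsilon$-homeomorphism $g$ with $g\cl D\in\cl W'$.
\end{lem}
\begin{proof}
Take a generic chain $\cl C$ in the given open set. Take an identity neighborhood $V$, consisting of $\varepsilon/2$-homeomorphisms, such that $\ol{V\cl C}$ lies in that set. Countably many translates of $V\cl C$ cover the orbit, so $V\cl C$ is dense in some nonempty open $\cl U$. If $v,v'\in V$ satisfy $v\cl C\in\cl W$ and $v'\cl C\in\cl W'$, put $\cl D=v\cl C$ and $g=v'v^{-1}$.
\end{proof}

\begin{lem}\label{trees}
Let $X$ be a Peano continuum, $\cl U\subseteq\moa(X)$ a nonempty open set, and $\eta>0$. There are $\delta\in(0,\eta)$, $\cl C\in\cl U$ and a tree $T\in\cl C$ with $h(T,X)<\delta$ such that the following holds. If $f:T\to X$ is an embedding with $h(f(K),K)<\delta$ for all $K\in\cl C$ contained in $T$, then every chain containing all these sets $f(K)$ belongs to $\cl U$.
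\end{lem}
We call such an embedding \emph{admissible}.
\begin{proof}
Choose $\cl C'$ and $\delta<\eta$ such that the $4\delta$-ball around $\cl C'$ lies in $\cl U$. Take $K_0\subseteq\dots\subseteq K_n=X$ in $\cl C'$ with $K_0$ a singleton and $h(K_{i-1},K_i)<\delta$. Let $O_i$ be the component containing $K_i$ of the open $\delta$-neighborhood of $K_i$. Put $T_0=K_0$. To obtain $T_i$ from $T_{i-1}$, successively join the points of a finite $\delta$-net of $K_i$ to the current tree by arcs in $O_i$, stopping each arc when it first meets that tree. Then $h(T_i,K_i)<\delta$. Let $T=T_n$ and let $\cl C$ be a chain containing all the $T_i$.

Suppose that a chain contains $D_0\subseteq\dots\subseteq D_n$, with $D_0$ a singleton and $h(D_i,K_i)<2\delta$. Each of its elements lies between two consecutive $D_i$ or above $D_n$, so it is within $3\delta$ of $\cl C'$. Apply this to $D_i=T_i$ and to $D_i=f(T_i)$.
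\end{proof}

\section{Peano continua of dimension at least two}

\subsection{Twisting in a planar open set}

A \emph{crossing} of the annulus $(\bb R/\bb Z)\times[0,1]$ is a path $\gamma$ from the bottom circle to the top circle. We write $\theta(\gamma)$ for the increment of a real lift of its first coordinate. The sets $\{\alpha\}\times[0,1]$ are the \emph{radial segments}.

\begin{lem}\label{annulus}
If $\gamma$ and $\gamma'$ are disjoint crossings, then $|\theta(\gamma)-\theta(\gamma')|<1$. If $\theta(\gamma)\ge n+1$, then $\gamma$ visits any two given radial segments alternately, $n$ times each.
\end{lem}
\begin{proof}
If $\theta(\gamma')\ge\theta(\gamma)+1$, then some lift of $\gamma'$ to $\bb R\times[0,1]$ starts weakly to the left of a lift of $\gamma$ and ends to its right. These lifts meet. The second assertion is the intermediate value theorem.
\end{proof}

For a path $\gamma$ in $\bb C$ and $a<b$, let $\osc(\gamma;a,b)$ be the largest $n$ for which there are times $s_1<t_1<\dots<s_n<t_n$ with $|\gamma(s_i)|\le a$ and $|\gamma(t_i)|\ge b$. It is finite by uniform continuity.

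\begin{prop}\label{disc}
If a cyclic element $E$ of a Peano continuum $X$ has a relatively open subset homeomorphic to the plane, then $X$ has no generic chain.
\end{prop}
\begin{proof}
Suppose that $X$ has a generic chain. Identify the open subset with $\bb C$ and let $\rho:X\to E$ be the retraction. Put $\|x\|=|\rho(x)|$ if $\rho(x)\in\bb C$, and $\|x\|=\infty$ otherwise. For $K\in\cont(X)$ put $\|K\|=\max_{x\in K}\|x\|$. Both functions are continuous.

A homeomorphism $g$ close to the identity satisfies $g(E)=E$, since otherwise $\rho(g(E))$ would be a singleton. It therefore commutes with $\rho$. Fix $\varepsilon$ such that every $\varepsilon$-homeomorphism has these properties and satisfies $|g(x)-x|<1/10$ for $|x|\le14$.

Take $\cl U$ from Lemma \ref{rosendal} inside $\{\cl D\mid\|\Root(\cl D)\|<1\}$. Take $\delta,\cl C,T$ from Lemma \ref{trees} with $\|T\|>12$. For $t\in\{4,9,12\}$ choose $K_t\in\cl C$ with $\|K_t\|=t$. Then $S_t=\rho(K_t)=K_t\cap E$ is a tree in $\bb C$ containing $r=\rho(\Root(\cl C))$. The set $F=E\cap\ol{T\setminus E}$ is finite, because $T\cap E$ is a subtree of $T$.

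\underline{Two annuli:} Let $t\in\{4,9\}$. By Carath\'eodory's theorem, a conformal map $\Phi$ of $\{|\zeta|>1\}$ onto $\bb C\setminus S_t$ extends continuously to the unit circle and maps it onto $S_t$. Put $A_t=\Phi(\{1+s\le|\zeta|\le1+2s\})$, with its polar coordinates, and let $\Delta_t\supseteq S_t$ be the bounded component of $\bb C\setminus A_t$. For small $s>0$:
\begin{enumerate}[label=(\alph*)]
\item $A_t$ misses $F$, and $d(x,S_t)<\delta$ for all $x\in A_t$;
\item $A_t\cup\Delta_t\subseteq\{|x|<t+1/2\}$;
\item one radial segment of $A_t$ lies in $\{|x|<1\}$ and another lies in $\{|x|>t-1\}$.
\end{enumerate}

Fix a round open disc $B\subseteq\Delta_4\cap\Delta_9\cap\{|x|<1\}$ centered at $r$. Fix an arc $c\subseteq S_9$ from $r$ to a point of modulus $9$. Since $S_{12}$ is nowhere dense and does not separate the plane, there is a path $w$ in $\{|x|\le13\}\setminus S_{12}$ from $B$ to the circle $\{|x|=13\}$. Fix subpaths $w_t$ of $w$ that are crossings of $A_t$. We now take a large integer $N$. None of the preceding choices depends on it.

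\underline{Two open sets:} Let $H_t$ be the homeomorphism of $E$ given by $(\alpha,u)\mapsto(\alpha+Nu,u)$ on $A_t$ and by the identity elsewhere. Then $\theta(H_tw_t)=\theta(w_t)+N$. By (a), the map $f_t$ that equals $H_t$ on $T\cap E$ and the identity on $T\setminus E$ is an embedding. It fixes $K_t$ pointwise. If $K_t\subseteq K\subseteq T$, then $K$ and $f_t(K)$ both contain $S_t$ and differ only inside $A_t$. So $f_t$ is admissible, by (a).

Let $\cl W_t$ consist of all $\cl D\in\cl U$ such that $\rho(\Root(\cl D))\in B$ and some $D\in\cl D$ satisfies
$$\|D\|>11\quad\text{and}\quad\rho(D)\cap H_tw=\emptyset.$$
This set is open. It is nonempty, as witnessed by $D=f_t(K_{12})$.

Take $\cl D\in\cl W_4$ and an $\varepsilon$-homeomorphism $g$ with $g\cl D\in\cl W_9$. Choose $D\in\cl D$ with $\|D\|=10$ and put $L=\rho(D)$. Since $9.9<\|g(D)\|<10.1$, the sets $D$ and $g(D)$ precede the witnesses in their respective chains. Hence
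\begin{equation}\label{walls}
L\cap H_4w=\emptyset\quad\text{and}\quad g(L)\cap H_9w=\emptyset.
\end{equation}

\underline{The path $gH_4w$ meets $\Delta_9$:} Let $c'\subseteq\Delta_9$ be the straight segment from $\rho(\Root(g\cl D))$ to $r$, followed by $c$. The path $g^{-1}c'$ starts at $\rho(\Root(\cl D))\in\Delta_4$ and ends at a point of modulus greater than $8$. So it contains a crossing of $A_4$. If it missed $H_4w$, then Lemma \ref{annulus} and (c) would give
$$N+\theta(w_4)-3\le\osc(g^{-1}c';1,3)\le\osc(c';1.1,2.9)=\osc(c;1.1,2.9),$$
which is false for large $N$. Thus $gH_4w$ meets $c'$.

\underline{The contradiction:} The path $gH_4w$ ends at a point of modulus greater than $12$, so it contains a crossing $\gamma'$ of $A_9$. By \eqref{walls}, the continuum $g(L)$ misses the compact set $\gamma'\cup H_9w$. It meets both $\Delta_9$ and $\{|x|>9.5\}$. Therefore the component of $\bb C\setminus(\gamma'\cup H_9w)$ that contains $g(L)$ also contains a crossing $\gamma$ of $A_9$.

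Lemma \ref{annulus}, applied to the pairs $H_9w_9,\gamma$ and $\gamma,\gamma'$, gives $\theta(\gamma')>N+\theta(w_9)-2$. By (c),
$$N+\theta(w_9)-4\le\osc(gH_4w;1,8)\le\osc(H_4w;5,7)=\osc(w;5,7).$$
The last equality holds because $H_4$ moves points only within $\{|x|<5\}$. This is again false for large $N$.
\end{proof}

\subsection{Winding tails}

Put $\lambda_0=2$, $\lambda_1=5$ and $R_j=\{z\in\bb C\mid \lambda_j-1/2<|z|<\lambda_j+1/2\}$. Given a continuous $\phi:X\to\bb C$ and a path $\gamma$ on which $\phi$ does not vanish, we now write $\theta(\gamma)$ for the increment of $\frac1{2\pi}\arg\phi$ along $\gamma$. The following is a version, for trees, of the winding argument of \cite{GTZ,BCV}.

\begin{prop}\label{winding}
Let $X$ be a Peano continuum and let $\phi:X\to\bb C$ be a continuous map with the following property.
\begin{itemize}
\item[$(*)$] For every tree $T\subseteq X$, $\delta>0$, $N\ge1$ and $j\in\{0,1\}$, there are a $\delta$-embedding $f:T\to X$ and an arc $P\subseteq X\setminus f(T)$ with $\phi(P)\subseteq R_j$ and $|\theta(P)|\ge N$.
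\end{itemize}
Then $X$ has no generic chain.
\end{prop}
\begin{proof}
Suppose that it has one. Choose $\varepsilon$ such that $d(x,y)\le3\varepsilon$ implies $|\phi(x)-\phi(y)|<1/4$. Choose $\eta<\varepsilon$ such that distinct points at distance less than $2\eta$ are joined by an arc of diameter less than $\varepsilon$. Take $\cl U$ from Lemma \ref{rosendal} and $\delta,\cl C,T$ from Lemma \ref{trees}. Write $T$ as a union of $m$ arcs of diameter less than $\varepsilon$.

For $j=0,1$, obtain $f_j$ and $P_j$ from $(*)$ with $N=2(m+5)$. Join $f_j(T)$ to $P_j$ by an arc $B_j$ of diameter less than $\varepsilon$ that meets them only at its ends. After discarding part of $P_j$, we may assume that $B_j$ is attached at an end $p_j$ of $P_j$ and that $|\theta(P_j)|\ge m+5$. Then $S_j=f_j(T)\cup B_j\cup P_j$ is a tree.

Let $r_j:O_j\to S_j$ be a retraction of an open neighborhood that moves points by less than $\varepsilon$. Let $I_j\subseteq P_j\setminus\{p_j\}$ be a half-open subarc of diameter less than $\varepsilon$ containing the other end of $P_j$. Let $\cl W_j$ consist of the chains in $\cl U$ having an element $D\subseteq O_j$ such that $r_j(D)$ meets both $S_j\setminus P_j$ and $I_j$. This set is open. It is nonempty because $f_j$ is admissible.

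Take $\cl D\in\cl W_0$ and an $\varepsilon$-homeomorphism $g$ with $g\cl D\in\cl W_1$. Let $D_0,D_1\in\cl D$ be such that $D_0$ and $g(D_1)$ are the respective witnesses. By symmetry, assume that $D_0\subseteq D_1$. The open set $O_0\cap g^{-1}(O_1)$ contains $D_0$, so it contains a path from $r_0^{-1}(S_0\setminus P_0)$ to $r_0^{-1}(I_0)$. Let $\gamma$ be the part of this path after its last visit to $r_0^{-1}(p_0)$. Then $\alpha=r_0\gamma$ lies in $P_0$ and $|\theta(\alpha)|\ge m+4$.

The path $\beta=r_1g\gamma$ in $S_1$ is pointwise within $3\varepsilon$ of $\alpha$. Hence it misses $P_1$, satisfies $|\phi|>1$, and has $|\theta(\beta)|\ge m+3$. Since its image is a tree, $\theta(\beta)$ can be computed along the arc joining its ends. That arc lies in $f_1(T)\cup B_1$, so it is covered by at most $m+1$ subarcs of diameter less than $3\varepsilon$. Each contributes less than $1$. Thus $|\theta(\beta)|\le m+1$, a contradiction.
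\end{proof}

\subsection{Making room for a tail}

Fix a cyclic element $E$ of $X$ and a compact $Y\subseteq E$ with $\dim Y\ge2$. By Alexandroff's characterization of dimension, there are a closed $Z\subseteq Y$ and a map from $Z$ to the circle $\{|z|=6\}$ that has no circle-valued extension to $Y$. Extend it to a continuous $\phi:X\to\bb C$. Every continuous map $Y\to\bb C$ that agrees with $\phi$ on $Z$ then takes every value of modulus less than $6$.

Fix $N\ge1$ and $j\in\{0,1\}$. The formula
$$\sigma(s,t)=\Big(\lambda_j+\frac s3+\frac t{10N}\Big)e^{2\pi iNs}$$
embeds $[-1,1]^2$ in $R_j$ as a spiral strip. Let $\psi=(\psi_1,\psi_2)=\sigma^{-1}\phi$, wherever this is defined, and let $\Omega=E\cap\psi^{-1}((-1,1)^2)$, an open subset of $E$. A \emph{traverse} is a path in $\Omega$ from $\{\psi_1<-1/2\}$ to $\{\psi_1>1/2\}$. Every traverse contains an arc $P$ with $\phi(P)\subseteq R_j$ and $|\theta(P)|\ge N$.

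\begin{lem}\label{essential}
Let $1/2<a<1$ and $Y_a=Y\cap\psi^{-1}([-a,a]^2)$. There is no nowhere vanishing continuous map $u+iv:Y_a\to\bb C$ with $u\psi_1\ge0$ where $|\psi_1|=a$ and $v\psi_2\ge0$ where $|\psi_2|=a$.
\end{lem}
\begin{proof}
Let $\Sigma$ be the boundary of $[-a,a]^2$. On $Y\cap\psi^{-1}(\Sigma)$, such a map is linearly homotopic to $\psi$ in the punctured plane. By Borsuk's homotopy extension theorem and radial projection, the restriction of $\psi$ to this set extends to a map $Y_a\to\Sigma$. Compose it with $\sigma$ and use $\phi$ outside $Y_a$. The resulting map on $Y$ agrees with $\phi$ on $Z$ and omits $\sigma(0,0)$, a contradiction.
\end{proof}

\begin{defi}
A point $z$ of an arc $e\subseteq E$, other than an end, is a \textbf{break} of $e$ if one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item $z\notin Y$;
\item for some connected open neighborhood $O$ of $z$ in $E$, the points of $e$ just before and just after $z$ lie in different components of $O\setminus\{z\}$.
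\end{enumerate}
Breaks of simple closed curves are defined in the same way.
\end{defi}

\begin{lem}\label{traverse}
Let $G\supseteq Y$ be open in $E$. Let $S\subseteq E$ be empty or a nondegenerate tree in which every edge has a break. Suppose that no union of edges with a common vertex meets both $\{\psi_2\ge1/2\}$ and $\{\psi_2\le-1/2\}$. Then $G\setminus S$ contains a traverse.
\end{lem}
\begin{proof}
Suppose not. Let $F$ consist of one break from each edge, and choose $a\in(1/2,1)$ such that $\psi(F)$ misses the boundary of $[-a,a]^2$. Put $u(x)=-d(x,S)$ on those components of $(G\cap\Omega)\setminus S$ that meet $\{\psi_1<-1/2\}$. Put $u(x)=d(x,S)$ on the rest of $G\cap\Omega$, with the convention $d(x,\emptyset)=1$. Then $u$ is continuous, vanishes only on $S$, and satisfies the sign condition of Lemma \ref{essential}.

We define $v$ on $Y_a\setminus F$. Put $v=\pm1$ where $\psi_2=\pm a$. On a component of $S\setminus F$, put $v=1$ if that component meets $\{\psi_2\ge1/2\}$, and $v=-1$ otherwise. These prescriptions are consistent by hypothesis.

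Each $z\in F\cap Y_a$ is a break of the second kind. Hence it has a small closed neighborhood $V_z\subseteq\psi^{-1}((-a,a)^2)$ in $E$ such that $v$ extends from $S$ to a locally constant function $V_z\setminus\{z\}\to\{-1,1\}$. Take the sets $V_z$ pairwise disjoint. We have now prescribed $v$ continuously on a closed subset of $Y_a\setminus F$, and we extend it by Tietze's theorem. The map $u+iv$ does not vanish on $Y_a\setminus F$.

It remains to repair this map at the points $z\in F\cap Y_a$. Let $\chi_z:E\to[0,1]$ be continuous, equal to $1$ at $z$, and zero outside the interior of $V_z$. Multiply $u+iv$ by $e^{i\pi\chi_z}$ on the part of $V_z\setminus\{z\}$ where $v=-1$. The new map is continuous and tends to $i$ at $z$. Giving it the value $i$ at these points contradicts Lemma \ref{essential}.
\end{proof}

\begin{lem}\label{bypass}
Suppose that $Y$ is the set of points having no neighborhood in $E$ of dimension at most one. Suppose also that $E\setminus Y$ together with the local cut points of $E$ is dense in $E$. Let $e\subseteq E$ be an arc, and let $B$ be an open subset of $E$ that meets $e$ and misses its ends. Then some arc $e'\subseteq e\cup B$ with the same ends has a break.
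\end{lem}
\begin{proof}
We may assume that $e$ has no break. Then $e\cap B$ is nowhere dense in $E$, since its interior is disjoint from $Y$. Moreover, any local cut point in $e\cap B$ has order at least three: an arc leaves it in a local component that is not used by $e$. By Theorem \ref{cyclic}(iv), some $x\in e\cap B$ is not a local cut point.

\underline{A small neighborhood without cut points:} Take a Peano continuum $Q\subseteq B$ and connected open sets $B_1,B_2$ with $x\in B_2\subseteq\ol{B_2}\subseteq B_1\subseteq Q$. Since $B_1\setminus\{x\}$ is connected, it contains a continuum $C\supseteq\partial B_2$. Let $B_3\subseteq B_2\setminus C$ be a connected open neighborhood of $x$.

If $q\in B_3$, then $E\setminus\{q\}$ is arcwise connected, so each point of $B_3\setminus\{q\}$ is joined to $C$ in $\ol{B_2}\setminus\{q\}$. Consequently no point separates two points of $B_3$ in $Q$. Thus $B_3$ lies in a cyclic element $E'$ of $Q$.

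\underline{The detour:} Choose $z\in B_3\setminus e$ that lies outside $Y$ or is a local cut point of $E$. There is a simple closed curve $J\subseteq E'$ with a break at $z$. In the first case, take any such curve through $z$. In the second, take two short arcs from $z$ into different local components and connect them in $E'\setminus\{z\}$.

It suffices to find an arc $\beta\subseteq E'$ that meets $e$ exactly in its two ends and has a break at $z$. We can then substitute $\beta$ for the corresponding subarc of $e$. If $|J\cap e|\ge2$, let $\beta$ be the closure of the component of $J\setminus e$ containing $z$.

Otherwise there are disjoint arcs $\beta_1,\beta_2\subseteq E'$ from $e$ to $J$, meeting these sets only at their ends. If $J\cap e=\emptyset$, this is Theorem \ref{cyclic}(iii). If $J\cap e=\{p\}$, take the degenerate arc $\beta_1=\{p\}$ and use that $E'\setminus\{p\}$ is arcwise connected. Let $\beta$ consist of $\beta_1$, $\beta_2$ and an arc of $J$ through $z$ joining their ends. If $z\in Y$ and $z$ is the end of some $\beta_i$, choose the arc of $J$ that leaves $z$ in a local component different from that of $\beta_i$.
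\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\dim X\ge2$ and let $E$ be a cyclic element with $\dim E\ge2$. By Proposition \ref{disc}, we may assume that no open subset of $E$ is homeomorphic to the plane. Let $Y_0$ be the closed set of points that have no neighborhood in $E$ of dimension at most one. By the countable sum theorem, $\dim Y_0\ge2$. In each of the two cases below we choose $Y$, and hence $\phi$, and verify $(*)$. Proposition \ref{winding} then completes the proof.

Let $T,\delta,N,j$ be as in $(*)$. By enlarging $T$, we may assume that the tree $T\cap E$ is nondegenerate. Subdivide it into very short edges, with the finitely many points of $E\cap\ol{T\setminus E}$ among the vertices. We will successively replace edges by nearby arcs in $E$ that have the same ends and do not otherwise meet the other edges. Such replacements define a $\delta$-embedding $f$ of $T$ that fixes $T\setminus E$. It is enough to arrange that some traverse misses the new edges.

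\underline{Case 1: $E\setminus Y_0$ together with the local cut points of $E$ is dense in $E$.} Put $Y=Y_0$. Apply Lemma \ref{bypass} to each edge in turn, with $B$ small and disjoint from the other edges. The sets $\{\psi_2\ge1/2\}$ and $\{\psi_2\le-1/2\}$ are disjoint and compact. So, if the subdivision is fine enough, Lemma \ref{traverse} with $G=E$ gives the traverse.

\underline{Case 2: some nonempty open subset $O\subseteq Y_0$ of $E$ contains no local cut point of $E$.} Every nonempty open subset of $O$ has dimension at least two. None of them is planar, since a two-dimensional subset of the plane contains an open disc. Take $U$ from Lemma \ref{localDAP}, a compact $Y\subseteq U$ with nonempty interior, and an open $G$ with $Y\subseteq G\subseteq\ol G\subseteq U$. We may assume that every edge meeting $\ol G$ lies in $U$.

Lemma \ref{traverse}, with $S=\emptyset$, gives a traverse $P\subseteq G$. Removing finitely many points does not disconnect a connected open subset of $U$, so we may assume that $P$ avoids the vertices. Suppose that an edge $e$ meets $P$. Take a subarc $e_0$ that misses the ends of $e$ and contains $e\cap P$ in its interior. Approximate $e_0$ and $P$ by disjoint paths $e_0'$ and $P'$.

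If the approximation is close enough, then $P'$ is a traverse in $G$ that avoids $\ol{e\setminus e_0}$, the vertices, and every edge avoided by $P$. Moreover, the ends of $e_0'$ can be joined to those of $e_0$ by short arcs missing $P'$, and these arcs and $e_0'$ miss the other edges. The resulting path between the ends of $e$ contains a replacement for $e$ that misses $P'$. Repeating this once for each edge finishes the construction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
Item (i) is immediate. By \cite{BCV}, one-dimensional Peano continua without local cut points have no generic chain, which gives (ii). The same paper excludes all nondegenerate homogeneous Peano continua except the circle, the sphere and the projective plane, which gives (iii). Finally, a one-dimensional Peano continuum retracts onto each of its simple closed curves, whereas a unicoherent one admits no essential map to the circle \cite[\S57]{Kur}. This gives (iv).
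\end{proof}

\section{Generic maximal chains of colored Wa\.zewski dendrites}\label{colored}

\subsection{Palettes and typical chains}

In a dendrite $X$, we write $[x,y]$ for the arc from $x$ to $y$. A \emph{branch} at $x$ is a component of $X\setminus\{x\}$, and the order of $x$ is the number of its branches. Points of order one are \emph{endpoints}, and points of order at least three are \emph{branching points}.

\begin{defi}
Let $C$ be a nonempty countable set of colors. A \textbf{type} is a function $\tau:C\to\{0,2,3,\dots,\omega\}$ whose sum $|\tau|$ is at least $3$. It \textbf{uses} $c$ if $\tau(c)>0$, and it is \textbf{mixed} if it uses more than one color. A \textbf{palette} is a countable set $\cl T$ of types such that:
\begin{enumerate}[label=(P\arabic*)]
\item the sets $M_c=\{|\tau|\mid\tau\in\cl T\text{ uses }c\}$ are nonempty and pairwise distinct;
\item the graph on $C$ joining two colors when some $\tau\in\cl T$ uses both is connected.
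\end{enumerate}
\end{defi}

An arc in a dendrite \emph{has color $c$} if, for each of its subarcs, the orders of the branching points interior to that subarc form exactly the set $M_c$. By (P1), an arc has at most one color. Homeomorphisms preserve colors.

\begin{defi}
A nondegenerate dendrite is a \textbf{$\cl T$-dendrite} if the following hold.
\begin{enumerate}[label=(W\arabic*)]
\item Every arc between cut points is a finite union of arcs that have a color. Thus each branch at a cut point $x$ has a color, namely that of the short arcs from $x$ into it.
\item At a point of order two, both branches have the same color. At a branching point, the numbers of branches of each color form a type in $\cl T$, called the type of the point.
\item Every arc of color $c$ contains points of every type in $\cl T$ that uses $c$.
\end{enumerate}
\end{defi}

To construct one, start with a segment in $\ell^1$ and assign it a color. On each segment of color $c$, choose disjoint countable dense sets of interior points, one for each type $\tau$ using $c$. At each such point attach $\tau(c)-2$ new segments of color $c$, and $\tau(c')$ new segments of every other color $c'$. Continue recursively, using a new coordinate direction for each segment and lengths with a finite sum. The closure of the union is a dendrite, and the points added by taking the closure are endpoints. It satisfies (W1)--(W3).

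A \emph{turn} of an arc is an interior point at which its color changes. Turns are branching points, and they can accumulate only at ends of the arc that are endpoints of $X$. An arc without turns has a color, and we call it \emph{monochromatic}. No type takes the value $1$, so a monochromatic arc can be prolonged past any cut point. Hence each branch at a branching point $a$ contains an endpoint $e$ with $[a,e]$ monochromatic.

For a cut point $b$, the \emph{itinerary} of $[b,x]$ is the finite or infinite sequence $c_0,\tau_1,c_1,\tau_2,\dots$ of its successive colors and the types of its turns. Two endpoints $r,r'$ are \emph{alike} if there are branching points $b,b'$ of the same type such that $[b,r]$ and $[b',r']$ have the same itinerary.

Parametrize a chain injectively as $(K_t)_{t\in[0,1]}$, and let $\ell(x)=\min\{t\mid x\in K_t\}$ be the hitting time of $x$. The following conditions are adapted from \cite{RV}, where (iv) is called willfulness.

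\begin{defi}
A chain $\cl C$ with root $r$ in a $\cl T$-dendrite $X$ is \textbf{typical} if:
\begin{enumerate}[label=(\roman*)]
\item $r$ is an endpoint;
\item for every branch $D$ at a branching point $a$, no element of $\cl C$ other than $X$ contains all monochromatic arcs from $a$ into $D$;
\item distinct branching points have distinct hitting times;
\item if $K\subsetneq L$ belong to $\cl C$ and $x\notin K$, then $K\cap[r,x]\subsetneq L\cap[r,x]$.
\end{enumerate}
\end{defi}

For one color, every chain satisfying the conditions of \cite[Theorem 4.14]{RV} is typical. Let $\pi_x(K)$ denote the first point of $K$ on an arc from $x$ to $K$. It depends continuously on $K$, being the unique point of $K$ nearest to $x$ in a convex metric. Since $K_t\cap[r,x]=[r,\pi_x(K_t)]$, condition (iv) implies that $\ell$ maps $[r,x]$ homeomorphically onto $[0,\ell(x)]$.

\begin{lem}\label{typical}
The typical chains form a comeager set.
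\end{lem}
\begin{proof}
\underline{Condition (i):} The cut points are covered by countably many arcs, and every arc is nowhere dense. So the endpoints are comeager.

\underline{Condition (ii):} Fix an endpoint $e$ and $n\ge1$. The chains having an element $K$ with $e\notin K$ and $h(K,X)<1/n$ form an open set. It is dense by Lemma \ref{trees}, because a tree can be pushed off $e$ by shortening an edge. So, for comeager many chains, only $X$ contains $e$. Apply this to one endpoint $e\in D$ with $[a,e]$ monochromatic, for each of the countably many pairs $(a,D)$.

\underline{Condition (iii):} Fix branching points $a\ne b$. Consider the chains having an element that meets two branches at one of these points and misses the other point. They form an open set and satisfy $\ell(a)\ne\ell(b)$. For density, start with a chain whose root is an endpoint. Take an element $K$ just before the first one that meets $\{a,b\}$, so that $K$ is very close to, say, $a$. Let $S$ be a small continuum that is a neighborhood of $a$, meets $K$ and misses $b$. Keep the elements up to $K$, pass from $K$ to $K\cup S$, and replace each later element $L$ by $L\cup S$.

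\underline{Condition (iv):} It suffices to consider branching points $x$. If (iv) fails at $x$, then for some $n$ the chain has elements $K\subseteq L$ with
$$h(K,L)\ge1/n,\qquad d(x,L)\ge1/n,\qquad\pi_x(K)=\pi_x(L).$$
For fixed $x$ and $n$, these chains form a closed set, by compactness. Given one of them, identify $[r,x]$ with $[0,1]$ and write $K_t\cap[r,x]=[0,u(t)]$. For small $\eta>0$, the sets $K_t\cup[0,\min\{1,u(t)+\eta t\}]$ form a nearby chain outside this closed set.
\end{proof}

\subsection{Equivalence of typical chains}

The next proof extends the back-and-forth construction of \cite{RV}.

\begin{prop}\label{backforth}
Let $\cl C$ and $\cl C'$ be typical chains in $\cl T$-dendrites $X$ and $X'$. Some homeomorphism $X\to X'$ carries $\cl C$ to $\cl C'$ if and only if their roots are alike. Moreover, any two $\cl T$-dendrites are homeomorphic.
\end{prop}
\begin{proof}
Necessity holds because homeomorphisms preserve colors and types. Suppose that the roots $r,r'$ are alike, with witnesses $b,b'$. Order $X$ by $x\le y$ if $x\in[r,y]$, and order $X'$ likewise. Let $A_0$ consist of $r$, $b$ and the turns of $[r,b]$.

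A \emph{frame} is a set $A$, obtained by adding finitely many branching points to $A_0$, that is closed under meets and whose edges are monochromatic. Here an \emph{edge} is an arc between consecutive points of $A$. Put $[A]=\bigcup_{a\in A}[r,a]$. An \emph{isomorphism} $\varphi:A\to A'$ of frames is a bijection that preserves $\le$, types, colors of edges, and the order of hitting times. The natural bijection $A_0\to A_0'$ is an isomorphism.

We extend $\varphi$ to a given branching point $x$. First add the largest point $p$ of $[r,x]\cap[A]$, which is a branching point. Then add the finitely many turns of $[p,x]$ in order, and finally $x$. Thus it suffices to add a branching point $y\notin A$ in the following two situations:
\begin{enumerate}[label=(\alph*)]
\item $y$ lies in an edge of color $c$;
\item $[a,y]$ has color $c$ and meets $[A]$ only in a point $a\in A$.
\end{enumerate}
The set $\ell(A)$ can accumulate only at $0$. By (iii), $\ell(y)$ lies in a component $(s,t)$ of $(0,1)\setminus\ell(A)$. Let $(s',t')$ be the corresponding component of $(0,1)\setminus\ell'(A')$.

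In case (a), $\ell'$ maps the corresponding edge onto an interval containing $(s',t')$. In case (b), the points $a$ and $\varphi(a)$ have the same type and the same finite number of incident edges of each color. So some branch of color $c$ at $\varphi(a)$ misses $[A']$. By (ii), there is a monochromatic arc from $\varphi(a)$ into this branch on which $\ell'$ exceeds $s'$, while $\ell'(\varphi(a))\le s'$.

In both cases we obtain a subarc of color $c$ on which $\ell'$ takes values in $(s',t')$. By (W3), its interior contains a point of the same type as $y$. Taking that point as $\varphi(y)$ gives an isomorphism of frames.

Going back and forth, we obtain a bijection between the sets of branching points that preserves $\le$ and meets, and hence betweenness. For dendrites without free arcs, such a bijection extends to a homeomorphism $g$ \cite[p.~237]{DMW}. For each branching point $x$, the map $g$ carries the branching points in $K_{\ell(x)}$ onto those in $K'_{\ell'(g(x))}$. By density, $g(K_{\ell(x)})=K'_{\ell'(g(x))}$. By (iv), the numbers $\ell(x)$ are dense in $[0,1]$. Therefore $g\cl C=\cl C'$.

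For the last assertion, (P2) and (W3) show that every type of $\cl T$ occurs in both dendrites. Monochromatic arcs starting at points of the same type then give alike endpoints. Run the same construction, ignoring hitting times.
\end{proof}

We write $W_{\cl T}$ for the unique $\cl T$-dendrite. The following theorem contains Theorem \ref{main2}.

\begin{theo}\label{classification}
The dendrite $W_{\cl T}$ is GHEC. Moreover:
\begin{enumerate}[label=(\roman*)]
\item If $\cl T$ has one color, then the generic chains are exactly the typical chains.
\item If $\cl T$ has two colors and exactly one mixed type, then the generic chains are exactly the typical chains whose root is a limit of turns of an arc ending at the root.
\item In all other cases, every orbit in $\moa(W_{\cl T})$ is meager.
\end{enumerate}
\end{theo}
\begin{proof}
By \cite[Proposition 3.5]{RV}, comeager many subcontinua are nondegenerate and meet every branch at each branching point they contain. Such a subcontinuum inherits colors and types, so it is a $\cl T$-dendrite. Hence $W_{\cl T}$ is GHEC.

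With one color, all endpoints are alike. So (i) follows from Lemma \ref{typical} and Proposition \ref{backforth}.

Suppose that there are at least two colors. A \emph{step} from $c$ is a pair $(\tau,c')$ such that $c'\ne c$ and $\tau\in\cl T$ uses both colors. By (P2), every color admits a step. Fix a cut point $b$. Call a branch $D$ at a branching point \emph{outer} if $b\notin\ol D$. The itineraries from $b$ to points of $D$ share a finite initial part ending with the color of $D$, which we call the \emph{address} of $D$.

Every nonempty open set contains an outer branch. By (W3), an outer branch contains another one whose address is prolonged by any prescribed step. Hence the endpoints with infinite itinerary from $b$ form a comeager set.

In case (ii), infinite itineraries alternate between the two colors through the single mixed type. All endpoints with infinite itinerary are therefore alike, and we conclude as in (i).

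In case (iii), some color admits two different steps, and by (P2) it can be reached from every color. Given an infinite sequence, each outer branch therefore contains one whose address is not an initial part of that sequence. So the points with any given infinite itinerary form a nowhere dense set. Homeomorphisms preserve itineraries up to a change of a finite initial part, and there are only countably many such changes. Thus every orbit of points is meager. Its preimage under $\Root$ is meager as well, which proves (iii).
\end{proof}

\begin{cor}
There is a GHEC dendrite with a generic chain that is neither an arc nor a generalized Wa\.zewski dendrite. There is also a GHEC dendrite without a generic chain.
\end{cor}
\begin{proof}
Use two colors. For $\cl T=\{(3,0),(2,2)\}$, some arcs of $W_{\cl T}$ contain points of order three and others do not, and Theorem \ref{classification}(ii) applies. For $\cl T=\{(3,0),(2,2),(2,3)\}$, Theorem \ref{classification}(iii) applies.
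\end{proof}

\end{document}
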